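\documentclass[prd,twocolumn]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks

\begin{document}

\title{Optimal particle acceleration in light pulse spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falcone and Conti (arXiv:2507.20203) obtained the geodesics without angular momentum for a uniform cylindrical light pulse and argued that moving particles are deflected much more than particles at rest. We allow arbitrary angular momentum and derive, in closed form and at any field strength, the largest velocity kick and the exact range of energy exchange. The bounds hold for all geodesics of all axisymmetric pulses and pulse trains with given peak intensity, peak power and duration, and the uniform pulse attains them. The largest kick is exactly twice the largest kick that a pulse half as long gives to a particle at rest. Initial transverse motion therefore gains a factor between $1$ and $2$, which tends to $1$ for weak gravity. The reported $\epsilon\log\epsilon$ enhancement at small coupling $\epsilon$ does not occur.
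\end{abstract}

\maketitle

\section{Introduction}

A pulse of light attracts the particles that it passes. Tolman, Ehrenfest and Podolsky \cite{Tolman} computed this attraction in linearized gravity and found that it vanishes for light rays moving with the pulse. R\"atzel \textit{et al.}~\cite{Ratzel} analyzed the role of emission and absorption, and Spengler \textit{et al.}~\cite{Spengler} assessed the prospects of a laboratory measurement.

In the full theory, a pulse coming from infinity is described by one of Bonnor's pp-waves \cite{Bonnor}, whose geodesics project onto Newtonian orbits in the transverse plane (see also Ref.~\cite{Duval}). The lasting effect of a pp-wave on a particle is known as gravitational memory. Shore \cite{Shore} studied it for impulsive and extended shock waves and for their spinning analogues. The energy change of a particle has been computed exactly for special plane waves \cite{Andrzejewski} and numerically for other pp-waves \cite{Maluf,Carneiro}, where its sign depends on both the wave and the initial data. These works follow particles through a prescribed wave.

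The closest work is that of Falcone and Conti. In Ref.~\cite{FC1}, they considered a uniform cylindrical pulse with its surrounding gravitational wave (GW), and the cumulative action of many pulses on a particle initially at rest. In Ref.~\cite{FC2}, they obtained all geodesics of one such pulse that have no angular momentum. They estimated that a gamma ray burst can accelerate a particle to about $10^{-5}c$. They also concluded that a moving particle is displaced by an amount of order $\epsilon\log\epsilon$, against $\epsilon$ for a particle at rest, where $\epsilon$ is the coupling of the pulse to gravity.

In this paper, we determine exactly how much a light pulse can accelerate a particle and how much initial motion helps. We first remove the restriction on angular momentum by standard central force methods. Our main result is then an optimization over all geodesics and all axisymmetric pulses with given peak intensity, peak power and duration. We obtain the exact set of possible initial and final transverse speeds [Eqs.~(\ref{V}) and (\ref{range})] and the largest velocity kick, $K_{\max}(T)=2K_0(T/2)$ [Eq.~(\ref{Kmax})]. Here $T$ is the dimensionless duration and $K_0$ is the largest kick from rest, which we express through the error function. We also treat Gaussian beams and pulses of given total energy. Finally, we show that the $\epsilon\log\epsilon$ terms of Ref.~\cite{FC2} come from an error in an asymptotic expansion, and we replace them by formulas with explicit error bounds. The optimization is a nonlinear relative of the minimum time problems for the parametric oscillator \cite{Andresen,Stefanatos}. We solve it by a direct comparison argument. To our knowledge, the resulting bounds are new.

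Section \ref{Spacetime} introduces the pulses and the observables. For the uniform pulse, Sec.~\ref{Local} gives the geodesics in each region and Sec.~\ref{Matching} joins them. Section \ref{Global} derives the optimal bounds and their weak gravity limit, and Sec.~\ref{Conclusions} summarizes the results and their limitations.

\section{Spacetime of an axisymmetric pulse}\label{Spacetime}

In this section, we fix the class of pulses and reduce the geodesic equation to the transverse plane. With $u=(ct-z)/\sqrt2$ and $v=(ct+z)/\sqrt2$, Bonnor's metric \cite{Bonnor} is
\begin{equation}
ds^2=-\Phi(u,r)\,du^2-2\,du\,dv+dr^2+r^2d\varphi^2 .
\end{equation}
Its source is a null fluid of intensity $\mathcal I(u,r)\geq0$, and the Einstein equation is the transverse Poisson equation $\nabla^2\Phi=32\pi G\mathcal I/c^5$. The regular solution with $\Phi(u,0)=0$ obeys
\begin{equation}
r\,\partial_r\Phi=\frac{16G}{c^5}\mathcal P,\qquad
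\mathcal P(u,r)=2\pi\int_0^r\mathcal I(u,r')\,r'dr' .
\end{equation}
We assume that $\mathcal I$ vanishes outside some interval $[\bar u_\text{a},\bar u_\text{b}]$. The regions $\mathcal R_\text{a}$ ($u<\bar u_\text{a}$) and $\mathcal R_\text{b}$ ($u>\bar u_\text{b}$) are then flat. The labels a and b denote values on entering and on leaving this interval.

Fix an intensity $I$, a power $P$ and a duration $\tau$, and set $L=c\tau/\sqrt2$. We call a pulse \emph{admissible} if there is an envelope $0\leq\chi(u)\leq1$ with
\begin{equation}\label{class}
\mathcal I\leq\chi I,\qquad \mathcal P\leq\chi P,\qquad \int\chi\,du\leq L .
\end{equation}
This covers every axisymmetric pulse whose intensity, power and duration do not exceed $I$, $P$ and $\tau$. Since $\bar u_\text{b}-\bar u_\text{a}$ is unrestricted, it also covers trains of coaxial pulses with arbitrary gaps. We define
\begin{equation}
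\bar r_\text{p}=\sqrt{\frac{P}{\pi I}},\qquad
\epsilon=\frac{8GP}{c^5},\qquad
T=\frac{\sqrt\epsilon\,L}{\bar r_\text{p}}=\omega\tau,
\end{equation}
where $\omega=\sqrt{4\pi GI/c^3}$. The \emph{uniform pulse} of Refs.~\cite{FC1,FC2} has $\bar u_\text{b}-\bar u_\text{a}=L$, with $\mathcal I=I$ in the pulse region $\mathcal R_\text{p}$ ($r\leq\bar r_\text{p}$) and $\mathcal I=0$ in the GW region $\mathcal R_\text{g}$ ($r>\bar r_\text{p}$).

The component $U^u$ of the four-velocity is conserved. Causal geodesics with $U^u=0$ are the undeflected copropagating light rays \cite{Bonnor}, so we take $U^u>0$ and use the variables
\begin{equation}
\lambda=\sqrt\epsilon\,\frac{u-\bar u_\text{a}}{\bar r_\text{p}},\qquad
\rho=\frac{r}{\bar r_\text{p}},\qquad \zeta=\rho\,e^{i\varphi}.
\end{equation}
With dots for $\lambda$ derivatives and $m=\mathcal P/P$, the transverse geodesic equation and the conservation of $\mu=-U^\alpha U_\alpha/(U^u)^2$ read
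\begin{subequations}
\begin{align}
&\ddot\zeta=-\frac{m(\lambda,\rho)}{\rho^2}\,\zeta,\qquad 0\leq m\leq\chi\min(\rho^2,1),\label{eom}\\
&\frac{dv}{du}=\frac12\left(\mu+\epsilon|\dot\zeta|^2-\Phi\right).\label{eomv}
\end{align}
\end{subequations}
The force in Eq.~(\ref{eom}) is bounded and Lipschitz in $\zeta$. Hence all initial data give a unique global solution, with $\dot\zeta$ Lipschitz. The quantities $\zeta$, $\dot\zeta$, $v$ and $\mu$ are continuous where $\mathcal I$ jumps, which reproduces the junction conditions of Ref.~\cite{FC2}.

Our observables are the transverse speeds $w_\text{a}=|\dot\zeta_\text{a}|$ and $w_\text{b}=|\dot\zeta_\text{b}|$ and the kick $K=|\dot\zeta_\text{b}-\dot\zeta_\text{a}|$. By Eq.~(\ref{eomv}), the change $\delta U=U_\text{b}-U_\text{a}$ satisfies
\begin{subequations}
\begin{align}
&\delta U^0=\frac{\epsilon\,U^u}{2\sqrt2}\left(w_\text{b}^2-w_\text{a}^2\right),\label{energy}\\
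&\delta U^\alpha\delta U_\alpha=\epsilon\,(U^u)^2K^2 .
\end{align}
\end{subequations}
The Christoffel symbols vanish at $r=0$, so this comparison of vectors in $\mathcal R_\text{a}$ and $\mathcal R_\text{b}$ is parallel transport along the axis. Longitudinal motion enters only through the factor $U^u$, and we always compare particles with equal $U^u$. A massive particle at rest has $w_\text{a}=0$ and $U^u=1/\sqrt2$, and it leaves with Lorentz factor $\gamma=1+\epsilon K^2/4$.

\section{Local geodesics}\label{Local}

In this section, we integrate the equations of Sec.~\ref{Spacetime} for the uniform pulse. The geodesics in $\mathcal R_\text{a}$ and $\mathcal R_\text{b}$ are straight lines. For $0\leq\lambda\leq T$ we have $\Phi=2\epsilon W(\rho)$, with
\begin{equation}
W(\rho)=\begin{cases}\rho^2/2&\text{if }\rho\leq1,\\ 1/2+\log\rho&\text{if }\rho>1 .\end{cases}
\end{equation}
The energy $E=|\dot\zeta|^2/2+W$ and the angular momentum $\ell=\rho^2\dot\varphi$ are conserved, and a reflection makes $\ell\geq0$. Equation (\ref{eomv}) becomes
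\begin{equation}
v=\frac{\mu u}{2}+\sqrt\epsilon\,\bar r_\text{p}S,\qquad \dot S=\frac{|\dot\zeta|^2}{2}-W .
\end{equation}

\subsection{Pulse region ($\mathcal R_\text{p}$)}

Here $\ddot\zeta=-\zeta$ and $d(\rho\dot\rho)/d\lambda=|\dot\zeta|^2-\rho^2=2\dot S$. Therefore
\begin{equation}\label{core}
\zeta=c_1\cos\lambda+c_2\sin\lambda,\qquad S=\frac{\rho\dot\rho}{2}+\text{const},
\end{equation}
with complex constants $c_1$ and $c_2$.

\subsection{GW region ($\mathcal R_\text{g}$)}

Here $d(\rho\dot\rho)/d\lambda=|\dot\zeta|^2-1$ and $\dot S=|\dot\zeta|^2-E$, so
\begin{equation}\label{Sg}
S=\rho\dot\rho+(1-E)\lambda+\text{const}.
\end{equation}
The transverse motion is the classical one in a logarithmic potential \cite{Hooverman,Castelli}. Its apocenter $R$ is the largest root of $E=1/2+\log R+\ell^2/(2R^2)$, and $j=\ell/R$ lies in $[0,1]$. For $j=1$ the orbit is the circle $\zeta=Re^{i(\varphi_0+\lambda/R)}$.

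For $j<1$, we put $\rho=Re^{-\sigma^2/2}$ and $h(\sigma)=(e^{\sigma^2}-1)/\sigma^2$. Conservation of $E$ gives $\dot\rho^2=\sigma^2(1-j^2h)$, that is, $\rho\dot\sigma=\sqrt{1-j^2h}$. Consequently,
\begin{subequations}\label{outer}
\begin{align}
&\lambda=\lambda_0+R\,A_-(\sigma),\qquad \varphi=\varphi_0+j\,A_+(\sigma),\\
&A_\pm(\sigma)=\int_0^\sigma\frac{e^{\pm q^2/2}\,dq}{\sqrt{1-j^2h(q)}} .
\end{align}
\end{subequations}
These expressions hold while $\rho\geq1$ and $|\sigma|\leq\sigma_j$, where $j^2h(\sigma_j)=1$ marks the pericenter and $\sigma_0=\infty$. For $j=0$ we have $A_-=\sqrt{\pi/2}\,\operatorname{erf}(\sigma/\sqrt2)$, which is the solution of Ref.~\cite{FC2}.

\section{Matching conditions}\label{Matching}

We now join the arcs of Sec.~\ref{Local} at the edge $\rho=1$, where $\dot\rho^2=2E-1-\ell^2$. The effective potential $W+\ell^2/(2\rho^2)$ has a single well. Thus, if $2E-1-\ell^2\leq0$, the orbit stays on one side of the edge. It is then an ellipse (\ref{core}), a circle, or a chain of arcs (\ref{outer}) joined at $\sigma=\pm\sigma_j$.

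Otherwise, the orbit crosses the edge with radial speed $s=\sqrt{2E-1-\ell^2}$. Measuring $\lambda$ and $\varphi$ from an entry into $\mathcal R_\text{p}$, we have $\zeta=\cos\lambda+(i\ell-s)\sin\lambda$, and so
\begin{equation}
\rho^2-1=\sin^2\!\lambda\,\left(s^2+\ell^2-1-2s\cot\lambda\right).
\end{equation}
The particle returns to the edge at $\lambda_\text{p}\in(0,\pi)$ and $\varphi_\text{p}\in(0,\pi]$ given by
\begin{subequations}
\begin{align}
&\cot\lambda_\text{p}=\frac{s^2+\ell^2-1}{2s},\\
&\varphi_\text{p}=\arg\left(\ell^2-s^2-1+2is\ell\right).
\end{align}
\end{subequations}
It then follows Eq.~(\ref{outer}) from $\sigma=-\bar\sigma$ to $\bar\sigma=\sqrt{2\log R}$, and the cycle repeats:
\begin{equation}\label{cycle}
\zeta\bigl(\lambda+\lambda_\text{p}+2RA_-(\bar\sigma)\bigr)=e^{i[\varphi_\text{p}+2jA_+(\bar\sigma)]}\,\zeta(\lambda).
\end{equation}
Continuity of $S$ fixes the constants in Eqs.~(\ref{core}) and (\ref{Sg}), and continuity of $\zeta$, $\dot\zeta$ and $v$ attaches the straight lines at $\lambda=0$ and $\lambda=T$. This determines every geodesic of the uniform pulse, for any angular momentum and any number of crossings.

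\section{Global geodesics}\label{Global}

Sections \ref{Local} and \ref{Matching} dealt with individual geodesics of one pulse. In this section, we consider all geodesics of all admissible pulses. We first show that none of them changes a velocity component faster than the best radial fall in the uniform pulse. We then compute this fall and deduce the optimal bounds.

\subsection{Comparison with radial fall}\label{Comparison}

Let $x$ be the component of $\zeta$ along any fixed transverse direction. Since $|x|\leq\rho$, Eq.~(\ref{eom}) gives $m/\rho^2\leq\chi\min(1,x^{-2})$. With $f(x)=x\min(1,x^{-2})$, it follows that
\begin{equation}\label{control}
\ddot x=-a(\lambda)f(x),\qquad 0\leq a\leq1,\qquad \int a\,d\lambda\leq T,
\end{equation}
for some measurable function $a$. This function absorbs both the shape of the pulse and the angular momentum of the particle.

For $x>0$ we have $f=W'$. We regard the inverse force as a function of the potential, $1/f(x)=g(W(x))$, where
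\begin{equation}
g(y)=\begin{cases}(2y)^{-1/2}&\text{if }0<y\leq1/2,\\ e^{y-1/2}&\text{if }y>1/2 .\end{cases}
\end{equation}
The function $g$ is strictly convex, with its minimum at $y=W(1)$. For $0\leq\beta<\alpha$, define
\begin{subequations}\label{Theta}
\begin{align}
&J(E)=\int_\beta^\alpha g\!\left(E-\frac{q^2}{2}\right)dq,\\
&\Theta(\beta,\alpha)=\min_{E\geq\alpha^2/2}J(E).
\end{align}
\end{subequations}
The integral $J(E)$ is the time in which a radial fall of energy $E$ in the potential $W$ raises the speed from $\beta$ to $\alpha$. It is continuous and strictly convex in $E$, and it diverges as $E\to\infty$. The minimum is therefore attained at exactly one energy.

Suppose that a solution of Eq.~(\ref{control}) has $|\dot x|=\alpha$ at one point of an interval $\mathcal J$ and $|\dot x|=\beta$ at another. The form of Eq.~(\ref{control}) is preserved by $\lambda\to-\lambda$ and by $x\to-x$, so we may assume that $\dot x=\alpha$ occurs first. Let $\lambda_2$ be the first later time with $\dot x=\beta$, and let $\lambda_1$ be the last time before $\lambda_2$ with $\dot x=\alpha$. Then $\beta<\dot x<\alpha$ on $(\lambda_1,\lambda_2)$, so $x$ increases there. Moreover $x(\lambda_1)\geq0$, because otherwise $\dot x$ could not drop below $\alpha$ just after $\lambda_1$. Hence, on $(\lambda_1,\lambda_2)$,
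\begin{equation}\label{monotone}
x>0,\qquad \ddot x\leq0,\qquad \dot E_x=(1-a)f(x)\,\dot x\geq0,
\end{equation}
where $E_x=\dot x^2/2+W(x)$.

Let $\lambda_*\in[\lambda_1,\lambda_2]$ be the time at which $x$ is closest to $1$, the point of largest force. Set $x_*=x(\lambda_*)$ and $E=E_x(\lambda_*)$, so that $E\geq E_x(\lambda_1)\geq\alpha^2/2$. Since $E_x$ does not decrease and $\dot x^2$ does not increase,
\begin{subequations}
\begin{align}
&W(x)\leq E-\frac{\dot x^2}{2}\leq W(x_*)\leq W(1)&&(\lambda<\lambda_*),\\
&W(x)\geq E-\frac{\dot x^2}{2}\geq W(x_*)\geq W(1)&&(\lambda>\lambda_*).
\end{align}
\end{subequations}
In both cases $g(E-\dot x^2/2)\leq g(W(x))=1/f(x)$. The monotone substitution $q=\dot x(\lambda)$ now yields
\begin{equation}\label{chain}
J(E)=\int_{\lambda_1}^{\lambda_2}(-\ddot x)\,g\!\left(E-\frac{\dot x^2}{2}\right)d\lambda
\leq\int_{\lambda_1}^{\lambda_2}a\,d\lambda .
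\end{equation}
We have shown that, whenever $|\dot x|$ takes both values $\beta<\alpha$ on an interval $\mathcal J$,
\begin{equation}\label{key}
\int_{\mathcal J}a\,d\lambda\geq\Theta(\beta,\alpha).
\end{equation}

\subsection{Fastest fall}\label{Fastest}

In this subsection, we evaluate $\Theta$. The function $J$ decreases for $2E\leq1+\beta^2$ and increases for $2E\geq1+\alpha^2$. We may therefore write $2E=1+s^2$, where $s\in[\beta,\alpha]$ is the speed at which the particle crosses the edge. The time spent in $\mathcal R_\text{g}$ is
\begin{align}\label{D}
D(s)&=\int_\beta^se^{(s^2-q^2)/2}\,dq\nonumber\\
&=\sqrt{\frac\pi2}\,e^{s^2/2}\left[\operatorname{erf}\!\left(\frac{s}{\sqrt2}\right)-\operatorname{erf}\!\left(\frac{\beta}{\sqrt2}\right)\right].
\end{align}
Its derivatives are $D'=1+sD$ and $D''=s+(1+s^2)D$. Expanding both sides verifies the identity
\begin{equation}\label{identity}
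1+D''^{\,2}=(1+s^2)N^2,\qquad N=\sqrt{D^2+D'^{\,2}} .
\end{equation}

The fall ends at the radius $\rho_0=\sqrt{1+s^2-\alpha^2}$. Differentiating Eq.~(\ref{Theta}) under the integral, we find
\begin{equation}
\frac{dJ}{dE}=D-\int_s^\alpha\frac{dq}{(1+s^2-q^2)^{3/2}}=\frac{D''-\alpha/\rho_0}{1+s^2}.
\end{equation}
This is positive at $s=\alpha$. It is negative near the lower end of the allowed range, where $s\to\beta$ or $\rho_0\to0$. The minimum is thus the interior point with $\alpha=\rho_0D''$. Inserting this in $\rho_0^2+\alpha^2=1+s^2$ and using Eq.~(\ref{identity}), we get $\rho_0=1/N$ and $\alpha=D''/N$.

At a time $\theta$ after crossing the edge, the radius is $\cos\theta-s\sin\theta$. Since $D'-sD=1$, it reaches $1/N$ when $\tan\theta=D/D'$. Hence $\Theta=D+\arctan(D/D')$.

As $s$ runs from $\beta$ to $\infty$, $N$ increases from $1$ and $\alpha^2=1+s^2-N^{-2}$ increases from $\beta^2$ to $\infty$. Meanwhile $\Theta$ goes continuously from $0$ to $\infty$. It is strictly increasing in $\alpha$, because a fall passes through every intermediate speed. So the equation $\Theta(\beta,\alpha)=T$ has a unique solution $\alpha=V(\beta,T)$, given for $s>\beta$ by
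\begin{equation}\label{V}
T=D+\arctan\frac{D}{D'},\qquad V=\frac{D''}{\sqrt{D^2+D'^{\,2}}} .
\end{equation}
The fastest fall starts in $\mathcal R_\text{g}$ at $\rho=e^{(s^2-\beta^2)/2}$ and ends in $\mathcal R_\text{p}$ at $\rho=1/N$.

\subsection{Energy exchange}\label{Exchange}

Consider a geodesic with $w_\text{b}>w_\text{a}$, and take $x$ along $\dot\zeta_\text{b}$. Then $|\dot x|$ starts at or below $w_\text{a}$ and ends at $w_\text{b}$, so Eqs.~(\ref{control}) and (\ref{key}) give $\Theta(w_\text{a},w_\text{b})\leq T$. Conversely, if this inequality holds, continuity provides an energy with $J(E)=T$. The corresponding radial geodesic of the uniform pulse has exactly the speeds $w_\text{a}$ and $w_\text{b}$. Time reversal covers the case $w_\text{b}<w_\text{a}$.

Every pair with $w_\text{a}=w_\text{b}$ also occurs. Indeed, let a particle cross the axis of the uniform pulse at $\lambda=T/2$ with speed $w$. By symmetry, its initial and final speeds are equal. They depend continuously on $w$, vanish for $w=0$, and are at least $w-T/2$ because $|\ddot\zeta|\leq1$.

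We conclude that a pair of speeds $(w_\text{a},w_\text{b})$ occurs for some geodesic of some admissible pulse \emph{if and only if}
\begin{equation}\label{range}
w_\text{b}\leq V(w_\text{a},T)\quad\text{and}\quad w_\text{a}\leq V(w_\text{b},T),
\end{equation}
and that the uniform pulse realizes all such pairs. Through Eq.~(\ref{energy}), this is the exact range of energy gain and loss for each initial four-velocity, massive or massless.

In particular, the largest kick from rest is $K_0(T)=V(0,T)$. For $\beta=0$ and small $s$, we have $D=s+s^3/3+s^5/15+O(s^7)$. Equation (\ref{V}) then gives $T=2s-2s^3/3+O(s^5)$ and $K_0=2s-5s^3/3+O(s^5)$. For large $s$, it gives $T\sim\sqrt{\pi/2}\,e^{s^2/2}$ and $K_0^2=1+s^2+o(1)$. Therefore
\begin{subequations}\label{limits}
\begin{align}
&K_0=T-\frac{T^3}{8}+O(T^5)&&(T\to0),\\
&K_0^2=\log\frac{2eT^2}{\pi}+o(1)&&(T\to\infty).
\end{align}
\end{subequations}
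A massive particle initially at rest obeys the sharp bound
\begin{equation}\label{gamma}
\gamma-1\leq\frac{2GP}{c^5}\,K_0^2(\omega\tau).
\end{equation}
For a coaxial train of $n$ identical pulses, $T$ is proportional to $n$, and so $\gamma-1\leq(4GP/c^5)[\log n+O(1)]$. No choice of delays, resonant or not, can exceed this logarithmic growth.

\subsection{Velocity kick}\label{Kick}

The kick of a moving particle also includes its change of direction. To bound it, we need two properties of $\Theta_0(k)=\Theta(0,k)$, the inverse function of $K_0$.

The first is strict convexity. Substituting $q=k\xi$ and $E=y+k^2/2$ in Eq.~(\ref{Theta}), we obtain $\Theta_0(k)=k\,H(k^2/2)$, with
\begin{equation}
H(\eta)=\min_{y\geq0}\int_0^1g\bigl(y+\eta(1-\xi^2)\bigr)\,d\xi .
\end{equation}
The integral is jointly convex in $(y,\eta)$, so $H$ is convex. Also $H(\eta)>H(0)=\min g$ for $\eta>0$, so $H$ is strictly increasing. Thus $\Theta_0$ is a product of two nonnegative, convex and strictly increasing functions of $k$, and it is strictly convex.

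The second property is
\begin{equation}\label{shift}
\Theta(\beta,\beta+k)\geq\Theta_0(k).
\end{equation}
To prove it, write the left side as $\int_0^kg(y(q))\,dq$, where $y(q)=E-(\beta+q)^2/2$ and $E$ is the minimizer. Let $q_*\in[0,k]$ be the point where $y$ is closest to $W(1)$, and set $\tilde y(q)=y(q_*)+(q_*^2-q^2)/2$. Because
\begin{equation}
y(q)-y(q_*)=\frac{q_*^2-q^2}{2}+\beta\,(q_*-q),
\end{equation}
the value $\tilde y(q)$ lies between $y(q_*)$ and $y(q)$. Hence $\tilde y\geq0$ and $g(\tilde y)\leq g(y)$. The integral of $g(\tilde y)$ is one of those minimized in $\Theta_0(k)$, and Eq.~(\ref{shift}) follows.

Now take any geodesic with $K>0$, and choose $x$ along $\dot\zeta_\text{a}-\dot\zeta_\text{b}$, so that $K=\dot x_\text{a}-\dot x_\text{b}$. If $\dot x_\text{a}>0>\dot x_\text{b}$, we split the trajectory at a zero of $\dot x$ and apply Eq.~(\ref{key}) to each part. By convexity,
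\begin{equation}\label{split}
T\geq\Theta_0(\dot x_\text{a})+\Theta_0(-\dot x_\text{b})\geq2\,\Theta_0(K/2).
\end{equation}
In all other cases, $|\dot x_\text{a}|$ and $|\dot x_\text{b}|$ differ by $K$. Equations (\ref{key}) and (\ref{shift}) then give $T\geq\Theta_0(K)>2\,\Theta_0(K/2)$. Either way, $K\leq2K_0(T/2)$.

The uniform pulse attains this value. Take the fastest fall from rest of duration $T/2$, and precede it by its time reverse. The particle starts inside the pulse moving outward, stops in $\mathcal R_\text{g}$ at $\lambda=T/2$, and returns to its initial transverse position with the opposite velocity.

As a result, the largest kick over all geodesics of all admissible pulses is
\begin{equation}\label{Kmax}
K_{\max}(T)=2K_0(T/2),
\end{equation}
where $K_0$ is given by Eqs.~(\ref{D}) and (\ref{V}) with $\beta=0$.

For the uniform pulse, the maximizing transverse orbit is unique up to rotations. Equality in Eq.~(\ref{split}) requires $a=1$ almost everywhere on $[0,T]$ and $\dot x_\text{a}=-\dot x_\text{b}$. By Eq.~(\ref{chain}), each half must then be the fastest fall or its reverse. Near the turning point $|x|>1$, so $a=x^2/\rho^2$, and $a=1$ forces the other component of $\zeta$ to vanish there. By uniqueness of solutions, it vanishes everywhere. Thus every orbit with $\ell\neq0$ receives a strictly smaller kick.

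Since $K_0$ is strictly increasing and strictly concave, with $K_0(0)=0$, the gain from initial motion satisfies
\begin{equation}\label{gain}
1<\frac{K_{\max}(T)}{K_0(T)}<2 .
\end{equation}
Neither constant can be improved. By Eq.~(\ref{limits}), the ratio is $1+3T^2/32+O(T^4)$ for small $T$ and tends to $2$ for large $T$.

\subsection{Gaussian beams}

Equation (\ref{Kmax}) is not special to a flat profile. Consider a nonincreasing radial profile with peak intensity $I$, total power $P$ and enclosed power $Pm_0(\rho)$. Replace the bound in Eq.~(\ref{eom}) by $m\leq\chi m_0$, and set $f(x)=m_0(|x|)/x$ and $W(x)=\int_0^xf$. The mean intensity $m_0/\rho^2$ is nonincreasing, so Eq.~(\ref{control}) still holds.

Sections \ref{Comparison} and \ref{Kick} use only that $g$ is strictly convex, behaves as $y^{-1/2}$ at $0$, and diverges at infinity; the point $x=1$ is replaced by the maximum point of $f$. The limiting behavior follows from $f\sim x$ near the axis and $f\sim1/x$ at infinity. Since $dg/dy=\frac12\,d(f^{-2})/dx$, strict convexity holds whenever $f^{-2}$ is strictly convex for $x>0$. Under this condition, Eqs.~(\ref{Kmax}) and (\ref{gain}) hold with $K_0=\Theta_0^{-1}$ computed from the new $g$. The maximum is attained by keeping the profile $m_0$ switched on for a time $T$.

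For the Gaussian profile $Ie^{-\rho^2}$, we have $1/f=x/(1-e^{-x^2})$ and
\begin{equation}
\frac{d^2}{dx^2}\frac1f=\frac{x\left[2x^2\coth(x^2/2)-3\right]}{2\sinh^2(x^2/2)}>0,
\end{equation}
because $x^2\coth(x^2/2)\geq2$. The square of a positive strictly convex function is strictly convex, so Gaussian beams obey Eqs.~(\ref{Kmax}) and (\ref{gain}).

\subsection{Pulses of given energy}

We next drop the limits on power and duration, and fix only the peak intensity $I$ and the total energy $\mathcal E$. Now $P$ is just a unit, and the constraints are $m\leq\rho^2$ and $\int m(\lambda,\infty)\,d\lambda=M$, with $M=\omega\mathcal E/P$. Each component of $\zeta$ obeys $\ddot x=-ax$, with $0\leq a\leq1$ and $ax^2\leq m(\lambda,\infty)$.

Construct $[\lambda_1,\lambda_2]$ as in Sec.~\ref{Comparison}. Equation (\ref{monotone}), with $f=x$ and $W=x^2/2$, gives $x^2+\dot x^2\geq\alpha^2$ on this interval. Hence
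\begin{align}
\int_{\lambda_1}^{\lambda_2}m(\lambda,\infty)\,d\lambda&\geq\int_{\lambda_1}^{\lambda_2}(-\ddot x)\,x\,d\lambda\nonumber\\
&\geq\int_\beta^\alpha\!\sqrt{\alpha^2-q^2}\,dq\geq\frac\pi4(\alpha-\beta)^2,
\end{align}
where the last step uses $\alpha^2-q^2\geq(\alpha-\beta)^2-(q-\beta)^2$. Distinguishing the same cases as in Sec.~\ref{Kick}, we find
\begin{equation}\label{fixedE}
K^2\leq\frac{4M}{\pi}\ \text{ from rest},\qquad K^2\leq\frac{8M}{\pi}\ \text{ in general}.
\end{equation}
Both bounds are attained by a tapered pulse of intensity $I$ that fills $\rho\leq R\cos\lambda$, with the particle moving on its edge. The first requires $0\leq\lambda\leq\pi/2$, for which $M=\pi R^2/4$ and $K=R$. The second requires $|\lambda|\leq\pi/2$ (with the origin of $\lambda$ shifted), for which $M=\pi R^2/2$ and $K=2R$.

At fixed energy and peak intensity, initial motion therefore gains exactly a factor $\sqrt2$. The sharp bound from rest reads $\gamma-1\leq8G\omega\mathcal E/(\pi c^5)$.

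\subsection{Displacement and weak gravity limit}\label{Weak}

In this last subsection, we return to the uniform pulse and compare a geodesic with the free line $\zeta_\text{f}=\zeta_\text{a}+\lambda\dot\zeta_\text{a}$. We have $\ddot\zeta=-F(\zeta)$, where $F=\zeta\min(1,\rho^{-2})$ is bounded by $1$ and has Lipschitz constant $1$. Two integrations give $|\dot\zeta-\dot\zeta_\text{a}|\leq\lambda$ and $|\zeta-\zeta_\text{f}|\leq\lambda^2/2$. The displacement $\delta\zeta=\zeta_\text{b}-\zeta_\text{f}(T)$ of every particle thus satisfies
\begin{equation}\label{linear}
\bar r_\text{p}|\delta\zeta|\leq\frac{\bar r_\text{p}T^2}{2}=\frac{\epsilon L^2}{2\bar r_\text{p}} .
\end{equation}

Replacing $\zeta$ by $\zeta_\text{f}$ changes each of $F$ and $W$ by at most $\lambda^2/2$. With $\delta v$ the deviation of $v$ from free motion at $\lambda=T$, we obtain
\begin{subequations}\label{first}
\begin{align}
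&\dot\zeta_\text{b}-\dot\zeta_\text{a}=-\int_0^TF(\zeta_\text{f})\,d\lambda+e_1,\\
&\delta\zeta=-\int_0^T(T-\lambda)F(\zeta_\text{f})\,d\lambda+e_2,\\
&\frac{\delta v}{\sqrt\epsilon\,\bar r_\text{p}}=\operatorname{Re}\bigl(\dot\zeta_\text{a}^*\,\delta\zeta\bigr)-\int_0^TW(|\zeta_\text{f}|)\,d\lambda+e_3 .
\end{align}
\end{subequations}
The errors obey $|e_1|\leq T^3/6$, $|e_2|\leq T^4/24$ and $|e_3|\leq T^3/3$ for all initial data. The last one includes the term $\frac12\int|\dot\zeta-\dot\zeta_\text{a}|^2d\lambda\leq T^3/6$. If $\epsilon\to0$ with $L$, $\bar r_\text{p}$ and the physical initial data fixed, then $T\propto\sqrt\epsilon$ while $T\dot\zeta_\text{a}$ is constant. So $\delta\zeta$ and $\delta v$ are linear in $\epsilon$ up to $O(\epsilon^2)$.

When the free segment stays in $\mathcal R_\text{g}$, we have $F(\zeta_\text{f})=1/\zeta_\text{f}^*$. In terms of $\nu=L(U^r_\text{a}-i\bar r_\text{a}U^\varphi_\text{a})/(\bar r_\text{a}U^u)$, where $\bar r_\text{a}$ is the initial radius, Eq.~(\ref{first}) becomes
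\begin{subequations}
\begin{align}
&\dot\zeta_\text{b}-\dot\zeta_\text{a}=-\frac{T}{\zeta_\text{a}^*}\,\frac{\log(1+\nu)}{\nu}+e_1,\label{kick1}\\
&\delta\zeta=-\frac{T^2}{\zeta_\text{a}^*}\,\frac{(1+\nu)\log(1+\nu)-\nu}{\nu^2}+e_2 .\label{disp1}
\end{align}
\end{subequations}

For real $\nu$, Eq.~(\ref{kick1}) agrees with Ref.~\cite{FC2}. However, Eqs.~(\ref{linear}) and (\ref{first}) exclude the $\epsilon\log\epsilon$ terms reported there for the final $r$ and $v$. Those terms originate in the expansion of an inverse error function that equals $-U^r_\text{b}/(\sqrt{2\epsilon}\,U^u)$. This quantity can be expanded directly, by inserting Eq.~(\ref{disp1}) in the conservation law $(U^r_\text{b})^2=(U^r_\text{a})^2-2\epsilon(U^u)^2\log(\bar r_\text{b}/\bar r_\text{a})$. Its term of order $\epsilon^{3/2}$ is
\begin{equation}
\frac{\epsilon^{3/2}}{\sqrt2}\left(\frac{U^u}{U^r_\text{a}}\right)^{\!3}\left[\frac{\nu}{1+\nu}-\log(1+\nu)+\frac{\log^2(1+\nu)}{2}\right].
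\end{equation}
The corresponding coefficient in Ref.~\cite{FC2} contains a spurious $\log\epsilon$. The exact geodesics of that paper do not depend on this expansion.

A logarithmic gain in displacement does appear in the opposite regime, $T\gg1$. Let $\Delta_{\max}$ be the supremum of $|\delta\zeta|$ over all geodesics, and $\Delta_0$ the supremum over those with $w_\text{a}=0$. A truncated pulse is admissible, so $|\dot\zeta-\dot\zeta_\text{a}|\leq K_{\max}$ at all times. The optimal orbit of Sec.~\ref{Kick} has $\zeta_\text{b}=\zeta_\text{a}$ and $w_\text{a}=K_{\max}/2$. Hence
\begin{equation}
\tfrac12\,TK_{\max}\leq\Delta_{\max}\leq TK_{\max}.
\end{equation}

A particle released at $x=R$ has $\dot x^2\leq2\log(R/|x|)$, because $W'\leq1/\rho$. If its final displacement is $\Delta$, it reaches $R-\Delta$ during its first descent, within a time $T$. H\"older's inequality then gives
\begin{equation}
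\Delta^3\leq T^2\int_{R-\Delta}^R2\log\frac{R}{|x|}\,dx\leq4T^2\Delta,
\end{equation}
since the integral is at most $2\Delta$ for $\Delta\leq R$ and at most $4R$ otherwise. A particle released at $R=1$ has $\Delta=1-\cos T$. Therefore $1-\cos T\leq\Delta_0\leq2T$. Combining these estimates with Eq.~(\ref{linear}), we arrive at
\begin{equation}\label{dispgain}
\frac{K_{\max}(T)}{4}\leq\frac{\Delta_{\max}}{\Delta_0}\leq\frac{T^2}{2(1-\cos T)} .
\end{equation}
The gain in displacement is at most $1+T^2/12+O(T^4)$ for small $T$, and it grows at least as fast as a multiple of $\sqrt{\log T}$ for large $T$.

As an application, we take the gamma ray burst model of Ref.~\cite{FC2}, with $P=10^{45}\,\text{W}$, $\tau=1\,\text{s}$ and $\bar r_\text{p}=c\tau/100$. Then $\epsilon\approx2.2\times10^{-7}$ and $T\approx0.033$. The largest speed that any admissible burst can give to a particle at rest is about $c\sqrt{\epsilon/2}\,K_0\approx1.1\times10^{-5}c$. The uniform burst displaces no particle transversely by more than $1.7\,\text{km}$ during its passage. By Eqs.~(\ref{gain}) and (\ref{dispgain}), initial transverse motion raises the largest kick and the largest displacement by at most about one part in $10^4$. If only the energy and peak intensity of the burst are kept, Eq.~(\ref{fixedE}) with $M=T$ gives a largest speed from rest of $6.8\times10^{-5}c$.

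\section{Conclusions}\label{Conclusions}

We described the geodesics of a uniform light pulse for arbitrary angular momentum and determined the best acceleration that any axisymmetric pulse can produce. For given peak intensity, peak power and duration, the single function (\ref{V}) gives both the exact range of energy exchange and the largest velocity kick, at every field strength. Initial transverse motion increases the largest kick by a factor below $2$. For weak gravity, the gains in the largest kick and displacement both tend to $1$, and no $\epsilon\log\epsilon$ term is present.

The results concern test particles and Bonnor's idealized pulses, without emission, absorption or diffraction. For large $T$, we located the largest displacement only within a factor of $2$. The common axis of symmetry is essential: a uniform disc whose center shifts with $u$ can keep the particle at a fixed point of its edge, which gives $K=T>K_{\max}(T)$. We leave open the optimum among pulses with a fixed cross section that is not axisymmetric.

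\end{document}
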